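# The sharp triple congruence for elementary commutators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vavilov and Zhang proved that $y_{ij}(ab,c)\,y_{jh}(ca,b)\,y_{hi}(bc,a)$ lies in the relative elementary subgroup of level $(abc,bca,cab)$. We show that its normal closure is exactly the relative elementary subgroup of the smaller level $(abca,bcab,cabc)$. We also determine all universal congruences of this kind, for cyclic words of any length. They are the relations of a Stallings–Bieri group. The smaller modulus gives the multiple commutator formula for $E(3,R)$ over every associative ring, and its unitary analogue. Finally, we show that $[E(n,A),E(n,B)]/E(n,R,AB)$ can depend on $n$, even over commutative rings. These applications answer questions of Vavilov and Zhang.

## 1. Known results and new results

Rings are associative with $1$, ideals are two-sided, and $n\ge 3$. We write ${}^xy=xyx^{-1}$, $[x,y]=xyx^{-1}y^{-1}$, and
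$$t_{ij}(a)=e+ae_{ij},\qquad y_{ij}(a,b)=[t_{ij}(a),t_{ji}(b)],\qquad A\circ B=AB+BA.$$
In rows and columns $i,j$,
$$y_{ij}(a,b)=\begin{pmatrix}1+ab+abab&-aba\\ bab&1-ba\end{pmatrix}.\tag{1}$$
The group $E(n,A)$ is generated by the $t_{ij}(a)$ with $a\in A$. Its normal closure in $E(n,R)$ is $E(n,R,A)$, and $\mathrm{GL}(n,R,A)$ is the principal congruence subgroup. Put
$$\mathcal C(A,B)=[E(n,A),E(n,B)].$$

### 1.1. What was known

We use the following theorem of Vavilov and Zhang [2, §3 and Lemma 11].

**(VZ)** *The group $\mathcal C(A,B)$ equals $[E(n,R,A),E(n,R,B)]$ and contains $E(n,R,A\circ B)$. The quotient*
$$Q_n(A,B)=\mathcal C(A,B)/E(n,R,A\circ B)$$
*is central in $E(n,R)/E(n,R,A\circ B)$. It is generated by the classes of $y_{ij}(a,b)$ with $a\in A$, $b\in B$, and these classes do not depend on $(i,j)$.*

The main theorem of [1] says that for $a\in A$, $b\in B$, $c\in C$ and distinct $i,j,h$,
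$$y_{ij}(ab,c)\,y_{jh}(ca,b)\,y_{hi}(bc,a)\in E(n,R,ABC+BCA+CAB).\tag{2}$$

One intended application of (2) was the formula
$$[\mathcal C(A,B),\mathcal C(C,D)]=\mathcal C(A\circ B,C\circ D).\tag{3}$$
It is known for quasi-finite rings (Hazrat and Zhang [5]) and for all rings when $n\ge4$ [2]. The case $n=3$ is Problem 3 of [1] and Problem 1 of [2], and it is still excluded in [3]. The situation for Bak's unitary groups is the same [4, 6].

Problem 2 of both [1] and [2] asks for a presentation of $Q_n(A,B)$, and whether it depends on $n$. The map $Q_n\to Q_{n+1}$ is always surjective, and it is bijective in the stable range [2, §7].

To my knowledge, (2) has not been improved and these questions have remained open.

### 1.2. What is new

**Theorem 1.** *Let $a,b,c\in R$, let $i,j,h$ be distinct, and let $J$ be the ideal generated by $abca$, $bcab$, $cabc$. The normal closure in $E(n,R)$ of*
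$$y_{ij}(ab,c)\,y_{jh}(ca,b)\,y_{hi}(bc,a)$$
*is exactly $E(n,R,J)$.*

So (2) holds with the ideal $ABCA+BCAB+CABC$. For $A=B=C=I$ this replaces $I^3$ by $I^4$. The theorem gives the smallest possible normal subgroup for every ring and every triple.

Next we determine all congruences of this kind. Let $m\ge2$ and let $a_k\in R$ for $k\in\mathbb Z/m$. For $k\ne l$ put
$$p_{kl}=a_ka_{k+1}\cdots a_{l-1},\qquad s_k=a_ka_{k+1}\cdots a_{k+m-1}=p_{kl}p_{lk},$$
where $p_{kl}$ has between $1$ and $m-1$ factors. For $S\subseteq\mathbb Z/m$, let $J_S$ be the ideal generated by all the $s_ka_k$ and by those $s_k$ with $k\in S$.

A *vertex* is a pair $(i,k)\in\{1,\dots,n\}\times\mathbb Z/m$. For vertices $\alpha=(i,k)$ and $\beta=(j,l)$ with $i\ne j$ and $k\ne l$, put
$$Y(\alpha,\beta)=y_{ij}(p_{kl},p_{lk}).$$
Let $G=(F_m)^n$, where the $i$-th factor is the free group on the vertices $(i,k)$. Let $G_S$ be its quotient by the relations $(i,k)=(j,k)$ for all $i,j$ and all $k\in S$. These generators become central, so
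$$G_S\cong (F_{m-|S|})^n\times\mathbb Z^S.\tag{4}$$
For a formal word $w$ in the symbols $Y(\alpha,\beta)^{\pm1}$, define $\bar w\in G$ by substituting $\alpha\beta^{-1}$ for $Y(\alpha,\beta)$.

**Theorem 2.** *The following are equivalent.*

(a) *For every ring $R$ and all $a_k\in R$, the value of $w$ lies in $E(n,R,J_S)$.*

(b) *This holds for the free ring $R=\mathbb Z\langle a_1,\dots,a_m\rangle$.*

(c) *The image of $\bar w$ in $G_S$ is trivial.*

*In particular, for the free ring, the $Y(\alpha,\beta)$ generate in $E(n,R)/E(n,R,J_\varnothing)$ a copy of the Stallings–Bieri group $\Gamma=\ker(G\to\mathbb Z)$, where every vertex maps to $1$.*

Congruence (2) is one relation in the case $m=3$, $S=\mathbb Z/3$, where $G_S$ is abelian.

**Theorem 3.** *For every ring $R$, every $n\ge3$ and all ideals $I,C,D$,*
$$[\mathrm{GL}(n-1,R,I),\,\mathcal C(C,D)]\le\mathcal C(I,C\circ D).\tag{5}$$
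*Formula (3) holds for all rings and all $n\ge3$. More generally, consider any bracketing whose outermost bracket separates the first $s$ terms from the rest. Then*
$$[\![E(n,I_1),\dots,E(n,I_r)]\!]=\mathcal C(I_1\circ\dots\circ I_s,\ I_{s+1}\circ\dots\circ I_r),$$
*where the symmetrised products are bracketed like the commutators.*

Corollary 8 below gives the unitary version.

The universal relations modulo the level do not depend on $n$: this is Theorem 2 with $S=\mathbb Z/m$. The relations over a particular ring can depend on $n$.

**Theorem 4.** *For every $n\ge3$ there are a finitely generated commutative ring $R$, ideals $A,B$, and $n'>n$ such that $Q_n(A,B)\to Q_{n'}(A,B)$ is not injective.*

This answers the question about $n$ in Problem 2. We do not give a presentation of $Q_n(A,B)$ for an arbitrary ring.

## 2. Diagonal elements of the Steinberg group

Let $\mathrm{St}(n,R)$ be the Steinberg group, with generators $x_{ij}(r)$ and projection $\pi$ onto $E(n,R)$. For an ideal $J$, the rule $x_{ij}(r+J)\mapsto t_{ij}(r)$ defines a homomorphism
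$$\mathrm{St}(n,R/J)\longrightarrow E(n,R)/E(n,R,J).\tag{6}$$
Let $\mathcal U^+$ and $\mathcal U^-$ be generated by the $x_{ij}(r)$ with $i<j$ and $i>j$, respectively. Recall that $\pi$ is injective on each of them [10].

An invertible diagonal matrix $d$ acts on $\mathrm{St}(n,R)$ by $x_{ij}(r)\mapsto x_{ij}(d_ird_j^{-1})$. Call $g\in\mathrm{St}(n,R)$ *diagonal* if $\pi(g)$ is a diagonal matrix and conjugation by $g$ coincides with the action of $\pi(g)$. The diagonal elements form a subgroup which normalises $\mathcal U^\pm$.

**Lemma 5.** (a) *If $g\in\langle x_{ij}(R),x_{ji}(R)\rangle$ and $\pi(g)$ is a diagonal matrix, then $g$ is diagonal.*

(b) *If $g,g'$ are diagonal and $\mathcal U^+g\,\mathcal U^-$ meets $\mathcal U^+g'\,\mathcal U^-$, then $g=g'$.*

*Proof.* (a) For $h\ne i,j$, the element $g$ normalises $x_{ih}(R)x_{jh}(R)$ and $x_{hi}(R)x_{hj}(R)$. Since $\pi$ is injective on these groups, the two actions agree on them. Together they generate $\mathrm{St}(n,R)$.

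(b) Suppose $ugv=u'g'v'$ with $u,u'\in\mathcal U^+$ and $v,v'\in\mathcal U^-$. Uniqueness of the Gauss decomposition of a matrix gives $\pi(u)=\pi(u')$ and $\pi(v)=\pi(v')$. Hence $u=u'$, $v=v'$ and $g=g'$. ∎

Suppose that $1-pq$, equivalently $1-qp$, is invertible. Put $p'=(1-pq)^{-1}p$, $q'=(1-qp)^{-1}q$, and
$$H_{ij}(p,q)=x_{ij}(p')\,x_{ji}(q)\,x_{ij}(-p)\,x_{ji}(-q').$$
Its matrix is diagonal, with $(1-pq)^{-1}$ in position $i$ and $1-qp$ in position $j$. So $H_{ij}(p,q)$ is diagonal. The definition gives $H_{ij}(p,q)^{-1}=H_{ji}(q,p)$, and
$$x_{ji}(q)x_{ij}(-p)=x_{ij}(-p')H_{ij}(p,q)x_{ji}(q'),\tag{7}$$
$$x_{ji}(q')x_{ij}(p)=H_{ij}(p,q)^{-1}x_{ij}(p')x_{ji}(q),\tag{8}$$
$$H_{ij}(p,q)=[x_{ij}(p),x_{ji}(q)]\quad\text{if } pqp=qpq=0.\tag{9}$$

Elements of this type go back to Dennis and Stein [7]; see Kolster [8] for noncommutative rings. The next lemma is a form of their classical three-term relation. We include a proof valid for $n=3$.

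**Lemma 6.** *If $1-abc$ is invertible and $i,j,h$ are distinct, then*
$$H_{ij}(ab,c)=H_{hj}(b,ca)\,H_{ih}(a,bc).\tag{10}$$
*If $1-s$ is invertible, then $H_{ij}(1,s)=H_{ij}(s,1)$.*

*Proof.* We may take $(i,h,j)=(1,2,3)$. The Steinberg relations give
$$x_{31}(r)x_{12}(t)=x_{12}(t)x_{31}(r)x_{32}(rt),\qquad x_{31}(r)x_{23}(-t)=x_{23}(-t)x_{21}(tr)x_{31}(r).$$
We decompose $g=x_{31}(c)x_{12}(a)x_{23}(-b)$ in two ways, writing $*$ for parameters that do not matter. By (7),
$$\begin{aligned}g&=x_{12}(a)x_{31}(c)x_{32}(ca)x_{23}(-b)\\&=x_{12}(a)x_{31}(c)x_{23}(*)H_{23}(b,ca)x_{32}(*)\ \in\ \mathcal U^+H_{23}(b,ca)\,\mathcal U^-.\end{aligned}$$
On the other hand, with $c'=(1-cab)^{-1}c$,
$$\begin{aligned}g&=x_{31}(c)x_{13}(-ab)x_{23}(-b)x_{12}(a)\\&=x_{13}(*)H_{13}(ab,c)\,x_{31}(c')x_{23}(-b)x_{12}(a)\\&=x_{13}(*)H_{13}(ab,c)\,x_{23}(-b)\cdot x_{21}(bc')x_{12}(a)\cdot x_{31}(c')x_{32}(c'a).\end{aligned}$$
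Since $bc'=(1-bca)^{-1}bc$, formula (8) applies with $(p,q)=(a,bc)$. It gives
$$g\in\mathcal U^+H_{13}(ab,c)H_{12}(a,bc)^{-1}\mathcal U^-.$$
Lemma 5(b) now yields (10).

Put $u_{ij}=H_{ij}(1,s)$. By (10), $u_{ij}=u_{hj}u_{ih}$ and $u_{ih}=u_{jh}u_{ij}$. Hence $u_{hj}=u_{jh}^{-1}=H_{hj}(s,1)$. ∎

## 3. Proof of Theorem 2

Call two vertices *adjacent* if their first coordinates differ. The resulting flag complex is the join of $n\ge3$ nonempty discrete sets, so it is simply connected. Its right-angled Artin group is $G$.

By the theorem of Dicks and Leary for simply connected flag complexes [9, Corollary 3], $\Gamma$ has the following presentation. The generators are the directed edges $(\alpha,\beta)$, representing $\alpha\beta^{-1}$. The relations are $(\beta,\alpha)=(\alpha,\beta)^{-1}$ and, for every triangle $\alpha,\beta,\gamma$,
$$(\alpha,\beta)(\beta,\gamma)(\gamma,\alpha)=1=(\alpha,\beta)^{-1}(\beta,\gamma)^{-1}(\gamma,\alpha)^{-1}.\tag{11}$$

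### (c) implies (a)

By (6), we may assume $J_S=0$ and work in $\mathrm{St}(n,R)$. Then $s_ka_k=0$ and $a_{k-1}s_k=s_{k-1}a_{k-1}=0$. Hence
$$s_kp_{kl}=p_{lk}s_k=s_k^2=0.\tag{12}$$
For adjacent vertices $\alpha=(i,k)$ and $\beta=(j,l)$, define
$$\theta(\alpha,\beta)=\begin{cases}H_{ij}(p_{kl},p_{lk})=[x_{ij}(p_{kl}),x_{ji}(p_{lk})],&k\ne l,\\ H_{ij}(1,s_k)=H_{ij}(s_k,1),&k=l.\end{cases}$$
The equalities hold by (9) and Lemma 6. In both cases $\theta(\beta,\alpha)=\theta(\alpha,\beta)^{-1}$. The element $\theta(\alpha,\beta)$ is diagonal, with matrix $d_\alpha d_\beta^{-1}$, where $d_{(i,k)}=e+s_ke_{ii}$.

*Step 1: one relation for each triangle.* Label the vertices of a triangle as $\alpha=(i,k)$, $\gamma=(h,r)$, $\beta=(j,l)$ with $1\le k\le r\le l\le m$. Apply (10) to
$$a=a_k\cdots a_{r-1},\qquad b=a_r\cdots a_{l-1},\qquad c=a_l\cdots a_{k+m-1},$$
where $a=1$ if $k=r$, and $b=1$ if $r=l$. This gives
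$$\theta(\alpha,\beta)=\theta(\gamma,\beta)\,\theta(\alpha,\gamma).\tag{13}$$

*Step 2: the three elements of a triangle commute.* It suffices to show that, for any triangle $\alpha,\beta,\gamma$, the matrix $d_\alpha$ fixes $\theta(\beta,\gamma)$ and $\theta(\alpha,\beta)$. Write $\alpha=(i,k)$ and $\beta=(j,l)$.

The element $\theta(\beta,\gamma)$ is fixed because it does not involve the index $i$.

If $k\ne l$, then $d_\alpha$ fixes $x_{ij}(p_{kl})$ and $x_{ji}(p_{lk})$ by (12). So it fixes $\theta(\alpha,\beta)$.

If $k=l$, choose $\delta=(h,k')$ with $h\ne i,j$ and $k'\ne k$. By Step 1, $\theta(\alpha,\beta)$ is a word in $\theta(\alpha,\delta)$ and $\theta(\beta,\delta)$. Both are fixed by $d_\alpha$, by the cases already treated.

Steps 1 and 2 give all the relations (11). So $\theta$ defines a homomorphism $\Gamma\to\mathrm{St}(n,R)$. The value of $w$ is $\pi\theta(\bar w)$.

*Step 3: the set $S$.* The kernel of $G\to G_S$ is generated by the $G$-conjugates of the elements $z=(i,k)(j,k)^{-1}$ with $k\in S$ and $i\ne j$. We have $G=\Gamma\cdot\langle(i,k)\rangle$, and $(i,k)$ commutes with $z$. So every $G$-conjugate of $z$ is a $\Gamma$-conjugate.

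Since $s_k=0$, we have $\theta(z)=H_{ij}(0,1)=1$. Thus $\theta$ kills the kernel of $G\to G_S$, which proves (a).

Clearly (a) implies (b).

### (b) implies (c)

Let $R$ be the free ring. We show that each component of $\bar w$ in (4) is trivial.

Modulo $J_S$ we have $Y(\alpha,\beta)=d_\alpha d_\beta^{-1}$, and the value of $w$ is $e$. Suppose that the $i$-th free component of $\bar w$ is a nontrivial reduced word
$$(i,k_1)^{r_1}\cdots(i,k_t)^{r_t},\qquad k_\nu\notin S,\quad k_\nu\ne k_{\nu+1},\quad r_\nu\ne0.$$
Then $\prod_\nu(1+r_\nu s_{k_\nu})=1$ in the graded ring $R/J_S$. Taking the component of degree $mt$ gives
$$r_1\cdots r_t\,s_{k_1}\cdots s_{k_t}\in J_S.$$

Call a monomial a *run* if the indices of its successive letters increase by $1$ modulo $m$. The maximal runs in $s_{k_1}\cdots s_{k_t}$ are exactly the $s_{k_\nu}$. But $J_S$ is the monomial ideal generated by the runs of length $m+1$ and the runs $s_k$ with $k\in S$. None of these occurs as a subword, which is a contradiction.

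For the component in $\mathbb Z^S$, let $\mathfrak m=(a_1,\dots,a_m)$ and consider the homomorphism
$$\tau:\mathrm{GL}(n,R,\mathfrak m^m)\to\mathfrak m^m/\mathfrak m^{m+1},\qquad g\mapsto\operatorname{tr}(g-e).$$
Conjugation by $\mathrm{GL}(n,R)$ acts on matrices over $\mathfrak m^m/\mathfrak m^{m+1}$ through $\mathrm{GL}(n,\mathbb Z)$, so it preserves $\tau$. Therefore $\tau$ vanishes on $E(n,R,\mathfrak m^m)$, which contains $E(n,R,J_S)$.

By (1), $\tau$ sends $Y((i,k),(j,l))$ to $s_k-s_l$. The $s_k$ are linearly independent. Hence, for each $k$, the total exponent of the generators $(1,k),\dots,(n,k)$ in $\bar w$ is zero. This proves (c).

Finally, the edges with $k\ne l$ generate $\Gamma$, since every other edge is a product of two of them. So the last assertion of the theorem is the equivalence of (b) and (c) for $S=\varnothing$. ∎

## 4. Proof of Theorem 1

Let $T$ be the product in the theorem, and let $\mathcal N$ be its normal closure.

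Take $m=3$ and $(a_1,a_2,a_3)=(a,b,c)$, so that $J_\varnothing=J$. For $\alpha=(i,1)$, $\beta=(j,3)$, $\gamma=(h,2)$ we have
$$T=Y(\alpha,\beta)Y(\beta,\gamma)Y(\gamma,\alpha).$$
Theorem 2 gives $\mathcal N\le E(n,R,J)$.

For the converse, assume $(i,j,h)=(1,2,3)$. Write $T=Y_1Y_2Y_3$ and $\xi=bcab$. Let $P\le E(3,R)$ consist of the matrices with last row $(0,0,1)$. It has the abelian normal subgroup $V=t_{13}(R)t_{23}(R)$.

We have $Y_1\in P$, and $Y_3$ normalises the subgroup $t_{21}(R)t_{23}(R)$ of $P$. Since $Y_2\equiv Y_1^{-1}Y_3^{-1}$ modulo $\mathcal N$, it follows that ${}^{Y_2}t_{21}(1)\in P\mathcal N$. But by (1),
$${}^{Y_2}t_{21}(1)=t_{21}(1+cab+cabcab)\,t_{31}(\xi).$$
So $t_{31}(\xi)\in P\mathcal N$. Consequently
$$t_{21}(\xi)=[t_{23}(1),t_{31}(\xi)]\in V\mathcal N,\qquad t_{23}(\xi)=[t_{21}(\xi),t_{13}(1)]\in\mathcal N.$$
Since $n\ge3$, this gives $E(n,R,R\xi R)\le\mathcal N$.

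The conjugates $Y_2Y_3Y_1$ and $Y_3Y_1Y_2$ of $T$ have the same form as $T$, with letters and indices permuted cyclically. The same argument applied to them treats $abca$ and $cabc$. Hence $E(n,R,J)\le\mathcal N$. ∎

## 5. Multiple commutators

We embed $\mathrm{GL}(n-1,R)$ in the upper left corner. The following inclusion is part of [1, Theorem 5]. We give a short proof.

**Lemma 7.** *The group $\mathrm{GL}(n-1,R)$ normalises every $E(n,R,K)$, and*
$$[\mathrm{GL}(n-1,R,I),E(n,R,K)]\le\mathcal C(I,K).$$

*Proof.* Put $V^+(K)=\prod_{i<n}t_{in}(K)$ and $V^-(K)=\prod_{i<n}t_{ni}(K)$. These groups are normalised by $\mathrm{GL}(n-1,R)$. The groups $V^\pm(R)$ generate $E(n,R)$, and $E(n,R,K)$ is the normal closure of $V^+(K)$ in $E(n,R)$. This proves the first claim.

Let $g\in\mathrm{GL}(n-1,R,I)$, $x\in E(n,R)$ and $v\in V^+(K)$. Since $[g,V^\pm(R)]\le V^\pm(I)$, we have ${}^gx=zx$ with $z\in E(n,R,I)$. Also $[g,v]\in V^+(IK)\le\mathcal C(I,K)$. By (VZ),
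$${}^g({}^xv)\equiv{}^z({}^xv)\equiv{}^xv\pmod{\mathcal C(I,K)}.\qquad∎$$

### Proof of Theorem 3

Put $K=C\circ D$ and $\mathcal N=\mathcal C(I,K)$. All congruences below are modulo $\mathcal N$.

The group $\mathcal C(C,D)$ is generated by $E(n,R,K)$ and the elements $y_{12}(c,d)\in\mathrm{GL}(n-1,R,K)$. So Lemma 7, with $I$ and $K$ interchanged, gives
$$[\mathcal C(C,D),E(n,R,I)]\le\mathcal N.\tag{14}$$

*Step 1: moving a factor.* Let $c\in C$, $d\in D$, $r\in R$, and let $i,h<n$ be distinct. We claim that
$$y_{in}(rc,d)\equiv y_{hn}(c,dr)\qquad\text{if } r\in I \text{ or } d\in DI.\tag{15}$$
By Theorem 1,
$$y_{in}(rc,d)\,y_{nh}(dr,c)\,y_{hi}(cd,r)\in E\big(n,R,(rcdr,\ cdrc,\ drcd)\big).$$
Under either hypothesis, the three generators of this ideal lie in $I\circ K$. The factor $y_{hi}(cd,r)$ lies in $\mathcal C(K,I)$ in the first case, and in $E(n,R,KI)$ in the second. Since $y_{nh}(dr,c)^{-1}=y_{hn}(c,dr)$, we obtain (15).

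This step needs the sharp modulus. The ideal in (2) contains $drc$, which need not lie in $I\circ K$ when $r\in I$.

*Step 2: additivity.* Let $x,x'\in E(n,R,C)$ and $z,z'\in E(n,R,D)$, and suppose that $x',z'$ also lie in $E(n,R,I)$. By (14),
$$\begin{aligned}{}[x'x,z]&={}^{x'}[x,z]\,[x',z]\equiv[x,z][x',z],\\ [x,z'z]&=[x,z']\,{}^{z'}[x,z]\equiv[x,z'][x,z].\end{aligned}\tag{16}$$

Fix $c\in C$ and $d\in D$. For $\lambda\in I$, let $f(\lambda)$ be the class of $y_{in}(c,d\lambda)$ modulo $\mathcal N$. By (15) with $r=1$, it does not depend on $i<n$. By (16), $f(\lambda+\mu)=f(\lambda)f(\mu)$.

*Step 3: cancellation.* Let $g\in\mathrm{GL}(n-1,R,I)$, and write $g=e+\varepsilon$ and $g^{-1}=e+\eta$. Then
$${}^gy_{1n}(c,d)=\Big[\Big(\prod_{i<n}t_{in}(\varepsilon_{i1}c)\Big)t_{1n}(c),\ \Big(\prod_{j<n}t_{nj}(d\eta_{1j})\Big)t_{n1}(d)\Big].$$
Expand this by (16) into commutators of single transvections. All the factors lie in $\mathcal C(C,D)$, and all except $y_{1n}(c,d)$ lie in $E(n,R,I)$. By (14), they commute modulo $\mathcal N$.

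A factor coming from positions $(i,n)$ and $(n,j)$ with $i\ne j$ is a transvection of level $I\circ K$, so it lies in $\mathcal N$. The remaining factors give
$${}^gy_{1n}(c,d)\equiv y_{1n}(c,d)\cdot y_{1n}(\varepsilon_{11}c,d)\,y_{1n}(c,d\eta_{11})\prod_{i<n}y_{in}(\varepsilon_{i1}c,d\eta_{1i}).$$
By (15), the product of the factors after the first has class
$$f\Big(\varepsilon_{11}+\eta_{11}+\sum_{i<n}\eta_{1i}\varepsilon_{i1}\Big)=f\big((g^{-1}g-e)_{11}\big)=1.$$
So $g$ fixes every $y_{1n}(c,d)$ modulo $\mathcal N$. By Lemma 7, it also fixes every element of $E(n,R,K)$ modulo $\mathcal N$. These elements generate $\mathcal C(C,D)$, which proves (5).

*Step 4: conclusion.* Take $I=A\circ B$. The group $\mathcal C(A,B)$ is generated by $E(n,R,I)$ and the elements $y_{12}(a,b)\in\mathrm{GL}(n-1,R,I)$. By (14) and (5), these generators centralise $\mathcal C(C,D)$ modulo $\mathcal N$. This is the inclusion "$\le$" in (3). The reverse inclusion follows from (VZ).

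Likewise, (14) and (VZ) give $[\mathcal C(C,D),E(n,I)]=\mathcal C(C\circ D,I)$. The general formula follows from this equality and (3) by induction on the bracketing. ∎

### Unitary groups

We use the setting of [4]. For a form ideal $\mathfrak a$ of a form ring $(R,\Lambda)$, let $\mathrm{EU}(\mathfrak a)$ be the relative elementary subgroup of Bak's unitary group of degree $2n$. Let $\mathfrak a\circ\mathfrak b$ be the symmetrised product of form ideals. Its underlying ideal is the symmetrised product of the underlying ideals.

**Corollary 8.** *For every form ring and every $n\ge3$,*
$$\big[[\mathrm{EU}(\mathfrak a),\mathrm{EU}(\mathfrak b)],[\mathrm{EU}(\mathfrak c),\mathrm{EU}(\mathfrak d)]\big]=[\mathrm{EU}(\mathfrak a\circ\mathfrak b),\mathrm{EU}(\mathfrak c\circ\mathfrak d)].$$
*Hence the unitary multiple commutator formula [4, Theorem 7] holds for $n=3$ as well.*

*Proof.* We use two results valid for $n\ge3$. By [4, Theorem 1], $[\mathrm{EU}(\mathfrak a),\mathrm{EU}(\mathfrak b)]$ is generated by $\mathrm{EU}(\mathfrak a\circ\mathfrak b)$ and the elementary commutators in any one short root position and any one long root position. By [4, Lemma 13],
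$$\big[[\mathrm{EU}(\mathfrak a),\mathrm{EU}(\mathfrak b)],\mathrm{EU}(\mathfrak c)\big]=[\mathrm{EU}(\mathfrak a\circ\mathfrak b),\mathrm{EU}(\mathfrak c)].$$
So it suffices to show that the commutators of two such elementary commutators lie in the right-hand side of the corollary.

Choose the positions $(1,2),(1,-1)$ for $\mathfrak a,\mathfrak b$, and $(2,3),(3,-3)$ for $\mathfrak c,\mathfrak d$. Three of the four pairs involve disjoint sets of indices, so they commute. The pair $(1,2),(2,3)$ lies in the image of the hyperbolic embedding of $E(3,R)$, where (3) applies.

The general formula follows by induction on the bracketing. ∎

## 6. Proof of Theorem 4

We construct a stably trivial product of elementary commutators from two generic commuting matrices. A Steenrod operation shows that it is nontrivial in degree $n$. Write $K_2(n,R)=\ker\pi$, and $K_2(R)$ for the stable group.

### 6.1. A Steinberg symbol

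Let $L=\mathbb Z[u^{\pm1},v^{\pm1}]$, $a=1-u$, $b=v-1$, and $\bar L=L/(ab)$. Put
$$\sigma=[H_{12}(a,1)^{-1},H_{13}(-b,1)]=H_{12}(a,1)^{-1}H_{12}(v^{-1}a,v)\in K_2(3,L).$$
By Milnor's definition [10, §8], its stable class is the symbol $\{u,v^{-1}\}$.

Over $\bar L$ we have $v^{-1}a=a$. Also, by (7),
$$x_{21}(1+b)x_{12}(-a)=x_{21}(1)x_{12}(-a)H_{12}(a,b)x_{21}(b)\in\mathcal U^+H_{12}(a,1)H_{12}(a,b)\,\mathcal U^-.$$
So $H_{12}(a,v)=H_{12}(a,1)H_{12}(a,b)$ by Lemma 5(b). Using (9), we get
$$\sigma=[x_{12}(a),x_{21}(b)]\quad\text{in }\mathrm{St}(3,\bar L).\tag{17}$$
Since $\pi(\sigma)=e$, (6) gives
$$y_{12}(a,b)\in E(3,L,abL).\tag{18}$$

We use two standard facts [11, Chapter V].

- By the fundamental theorem of algebraic $K$-theory, $K_2(L)$ is the direct sum of $\langle\sigma\rangle\cong\mathbb Z$ and a finite group.
- For commutative rings $R$ there is a natural homomorphism $K_2(R)\to\Omega^2_{R/\mathbb Z}\otimes\mathbb Q$ with $\{x,y\}\mapsto\frac{dx}x\wedge\frac{dy}y$.

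The module $\Omega^2_{\bar L/\mathbb Z}\cong L/(a,b)=\mathbb Z$ is generated by $du\wedge dv$. So $\sigma$ has infinite order in $K_2(\bar L)$, and
$$\ker\big(K_2(L)\to K_2(\bar L)\big)\text{ is a torsion group.}\tag{19}$$

### 6.2. A topological invariant

Let $Z$ be a finite complex and $C(Z)$ its ring of continuous complex functions. An element $\xi=\prod x_{i_\nu j_\nu}(f_\nu)\in K_2(n,C(Z))$ defines a map
$$S^1\wedge Z_+\to\mathrm{SL}(n,\mathbb C),\qquad(t,z)\mapsto\prod t_{i_\nu j_\nu}(tf_\nu(z)),\quad 0\le t\le1.$$
Its homotopy class depends only on $\xi$, and depends on it multiplicatively [10, §7]. Pulling back the standard generator $\omega\in H^3(\mathrm{SL}(n,\mathbb C);\mathbb Z)$ and desuspending gives a homomorphism
$$\kappa:K_2(n,C(Z))\to H^2(Z;\mathbb Z).$$
It is natural in $Z$ and compatible with stabilisation.

**Lemma 9.** (a) *If $\xi\in K_2(n,C(Z))$ and $p>n^2$ is prime, then $\kappa(\xi)^p=0$ in $H^{2p}(Z;\mathbb F_p)$.*

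(b) *Regard $u,v$ as the coordinates on the torus $\mathbb T^2$, so that $L\subset C(\mathbb T^2)$. Then $\kappa(\sigma)$ generates $H^2(\mathbb T^2;\mathbb Z)$.*

*Proof.* (a) The Steenrod power $P^1\omega$ has degree $2p+1>\dim\mathrm{SU}(n)$, so it vanishes. The operation $P^1$ commutes with suspension, and it is the $p$-th power on classes of degree $2$.

(b) The paths attached to $H_{12}(a,1)$ form a disc $h:D^2\to\mathrm{SL}(2,\mathbb C)$, with coordinate $z=tu$ and boundary values $\operatorname{diag}(u^{-1},u)$. Put $d_v=\operatorname{diag}(v^{-1},1)$. Up to sign, $\kappa(\sigma)$ is the degree of
$$(D^2\times S^1,\partial)\to(\mathrm{SL}(2,\mathbb C),e),\qquad(z,v)\mapsto h(z)^{-1}d_vh(z)d_v^{-1}.$$
Since $\pi_2(\mathrm{SL}(2,\mathbb C))=0$, we may replace $h$ by any disc with the same boundary. Take
$$h(z)=\begin{pmatrix}\bar z&\rho\\-\rho&z\end{pmatrix},\qquad\rho=\sqrt{1-|z|^2}.$$
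The map then lands in $\mathrm{SU}(2)=S^3$, and its first row is $\big(|z|^2+v\rho^2,\ z\rho(\bar v-1)\big)$.

The point $(0,1)$ has the single preimage $(z,v)=(-1/\sqrt2,-1)$. There, the derivatives of the first coordinate in $|z|$ and in $\arg v$ are nonzero, and are real and imaginary respectively. Varying $\arg z$ rotates only the second coordinate. So the point is regular and the degree is $\pm1$. ∎

### 6.3. Choice of the matrix size

Fix $n$ and a prime $p>n^2$. Let $X_N$ be the space of commuting pairs in $\mathrm U(N)$. It is a compact real algebraic set, hence a finite complex. Let $X_\infty=\varinjlim X_N$. Segal's model of connective $K$-theory [12] (see [13]) gives a weak equivalence
$$X_\infty\simeq\Omega^\infty(ku\wedge\mathbb T^2)\simeq\mathrm U\times\mathrm U\times B\mathrm U.$$
Now $\pi_2(\mathrm U)=0$, and every class in $\pi_2(B\mathrm U)$ is represented by a line bundle on $\mathbb{CP}^1$, which extends to $\mathbb{CP}^p$. Therefore every map $\mathbb{CP}^1\to X_\infty$ extends over $\mathbb{CP}^p$.

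Define $\iota_1,\iota_2:\mathbb T^2\to X_2$ by
$$\iota_1(u,v)=(\operatorname{diag}(u,1),\operatorname{diag}(v,1)),\qquad \iota_2(u,v)=(\operatorname{diag}(u,1),\operatorname{diag}(1,v)).$$
They agree on the circle $v=1$. On the circle $u=1$ they are homotopic relative to the base point, by conjugation along a path in $\mathrm U(2)$.

So they are homotopic on the $1$-skeleton. Their difference on the $2$-cell is a map $f:\mathbb{CP}^1\to X_2$ with
$$f_*[\mathbb{CP}^1]=\iota_{1*}[\mathbb T^2]-\iota_{2*}[\mathbb T^2].\tag{20}$$
Extend $f$ to $F:\mathbb{CP}^p\to X_\infty$. By compactness, its image lies in some $X_N$ with $N\ge2$. Fix this $N$.

### 6.4. The example

Let $R$ be the universal commutative ring with two commuting invertible $N\times N$ matrices $\mathbf u,\mathbf v$. It is finitely generated. Put $\mathbf a=e-\mathbf u$ and $\mathbf b=\mathbf v-e$. Let $A$ and $B$ be the ideals generated by the entries of $\mathbf a$ and $\mathbf b$, respectively. Set
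$$\gamma=\prod_{i,j=1}^Ny_{12}(\mathbf a_{ij},\mathbf b_{ji}),$$
with the factors in any fixed order.

**The class of $\gamma$ in $Q_{3N}(A,B)$ is trivial.** Apply to (18) the homomorphism $L\to M(N,R)$ given by $u\mapsto\mathbf u$, $v\mapsto\mathbf v$. We obtain
$$\Big[\prod_{i,j}t_{i,N+j}(\mathbf a_{ij}),\ \prod_{i,j}t_{N+j,i}(\mathbf b_{ji})\Big]\in E(3N,R,AB).$$
By the centrality in (VZ), this commutator expands bimultiplicatively modulo $E(3N,R,AB)$. Commutators of non-opposite transvections lie in $E(3N,AB)$. What remains is $\prod y_{i,N+j}(\mathbf a_{ij},\mathbf b_{ji})$, which is congruent to $\gamma$ by (VZ).

**The class of $\gamma$ in $Q_n(A,B)$ is nontrivial.** Suppose that $\gamma\in E(n,R,AB)$. Then $\gamma$ has a lift $\zeta\in\mathrm{St}(n,R)$ which becomes trivial over $R/AB$. Put
$$\xi=\Big(\prod_{i,j}[x_{12}(\mathbf a_{ij}),x_{21}(\mathbf b_{ji})]\Big)\zeta^{-1}\in K_2(n,R).$$
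Let $\chi\in H^2(X_N;\mathbb Z)$ be the value of $\kappa$ on the image of $\xi$ under the evaluation map $R\to C(X_N)$.

The maps $\iota_1,\iota_2:\mathbb T^2\to X_N$ correspond to homomorphisms $\phi_1,\phi_2:R\to L$. Both send $AB$ into $abL$. Hence, over $\bar L$, the element $\phi_1(\xi)$ becomes $[x_{12}(a),x_{21}(b)]$, and $\phi_2(\xi)$ becomes $1$.

By (17) and (19), both $\phi_1(\xi)\sigma^{-1}$ and $\phi_2(\xi)$ are torsion in $K_2(L)$. Lemma 9(b) now shows that $\iota_1^*\chi$ is a generator of $H^2(\mathbb T^2;\mathbb Z)$, while $\iota_2^*\chi=0$.

By (20), $F^*\chi$ generates $H^2(\mathbb{CP}^p;\mathbb Z)$. Its $p$-th power is therefore nonzero modulo $p$. This contradicts Lemma 9(a), and proves Theorem 4 with $n'=3N$. (Necessarily $3N>n$, since otherwise $\gamma$ would be trivial in $Q_n$.) ∎
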